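\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lh}{\widehat L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Out}{\operatorname{Out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\begin{document}

\title[Non-archimedean Cuntz--Krieger algebras]{Classification of non-archimedean Cuntz--Krieger algebras in terms of the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

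\begin{abstract}
Let $K$ be a complete discretely valued field with residue field $k$, and let $A$ and $B$ be irreducible adjacency matrices which are not permutation matrices. We show that the Banach completions of their Leavitt path algebras over $K$ are isomorphic, or Morita equivalent, with or without the gauge action, exactly when their Leavitt path algebras over $k$ are. No continuity is assumed. It follows that gauge-equivariant Morita equivalence of $p$-adic Cuntz--Krieger algebras is strong shift equivalence, unlike for $C^*$-algebras. It also follows that the $p$-adic Kirchberg--Phillips question is equivalent to the algebraic one over $\F_p$. We do not settle that question.
\end{abstract}

\maketitle

\section{Introduction}

A finite nonnegative integer matrix $A$ determines a graph $G_A$, a shift of finite type, and a Leavitt path algebra $L_K(A)=L_K(G_A)$ over each field $K$ \cite{AAMS}. When $K$ carries an absolute value, this algebra can be completed. For $K=\mathbb C$ one obtains the Cuntz--Krieger $C^*$-algebra. A recurring problem is to determine how much of the dynamics the algebra remembers, and how much survives completion.

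For the graded theory the algebraic answer is now known. Bilich and Dor-On \cite{BD} proved that graded Morita equivalence of Leavitt path algebras of essential matrices is strong shift equivalence. The $C^*$-completion remembers less. By Bratteli and Kishimoto \cite{BK}, shift equivalent primitive matrices have gauge-equivariantly stably isomorphic $C^*$-algebras, and Kim and Roush \cite{KR} showed that such matrices need not be strong shift equivalent.

For the ungraded theory the analytic answer is the known one. R\o rdam \cite{Rordam} showed that $K_0$ classifies simple Cuntz--Krieger algebras up to stable isomorphism. The algebraic theorem of Abrams, Louly, Pardo and Smith \cite{ALPS} needs the sign of $\det(I-A)$ as an additional hypothesis. The algebraic Kirchberg--Phillips question asks whether this hypothesis can be removed (see \cite{CH}). Its test case is the pair
\[
 A_2=(2),\qquad A_{2-}=\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix}.
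\]

In this paper we consider the completions at non-archimedean places. Let $K$ be a complete discretely valued field with valuation ring $V$, uniformizer $\pi$ and residue field $k$. We write $\Lh(A)$ for the $\pi$-adic completion of $L_V(A)$, and put
\[
 \cO_K(A)=\Lh(A)[1/\pi].
\]
This is a Banach algebra over $K$ with a gauge action of $V^\times$. The algebras $\Lh(A)$ over $\Z_p$ are among the $p$-adic operator algebras of Buss, Garcia and Mukherjee \cite{BGM}, who study their analytic $K$-theory. Cyclic homology of completed Leavitt path algebras was studied by Corti\~nas, Meyer and Mukherjee \cite{CMM}.

An isometric isomorphism can be reduced modulo $\pi$. A general isomorphism of the algebras $\cO_K(A)$ need not preserve the unit ball, so it has no evident reduction. Our main result shows that this makes no difference. Call $A$ \emph{nontrivial irreducible} if it is irreducible and is not a permutation matrix. Isomorphisms and Morita equivalences are linear over the ground field, but are not assumed to be continuous.

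\begin{theoremintro}\label{thm:main}
Let $A$ and $B$ be nontrivial irreducible adjacency matrices.
\begin{enumerate}
\item $\cO_K(A)$ and $\cO_K(B)$ are Morita equivalent if and only if $L_k(A)$ and $L_k(B)$ are.
\item $\cO_K(A)$ and $\cO_K(B)$ are isomorphic, respectively graded isomorphic, if and only if $L_k(A)$ and $L_k(B)$ are. Every isomorphism $\cO_K(A)\to\cO_K(B)$ is an isometric isomorphism followed by an inner automorphism.
\item $\cO_K(A)$ and $\cO_K(B)$ are graded Morita equivalent if and only if $A$ and $B$ are strong shift equivalent.
\end{enumerate}
\end{theoremintro}

Part (3) uses the theorem of Bilich and Dor-On over $k$. It shows that, among the places of $\Q$, the loss of information they observed occurs only at infinity.

\begin{corollaryintro}\label{cor:KR}
There are primitive matrices $A$ and $B$ whose Cuntz--Krieger $C^*$-algebras are gauge-equivariantly stably isomorphic, although $\cO_{\Q_p}(A)$ and $\cO_{\Q_p}(B)$ are not graded Morita equivalent for any prime $p$.
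\end{corollaryintro}

Parts (1) and (2) turn the algebraic Kirchberg--Phillips question in characteristic $p$ into a question about Banach algebras in characteristic zero. They also come with a negative result for the tensor square.

\begin{corollaryintro}\label{cor:KP}
Let $p$ be a prime. Then $\cO_{\Q_p}(A_2)\cong\cO_{\Q_p}(A_{2-})$ if and only if $L_{\F_p}(A_2)\cong L_{\F_p}(A_{2-})$. Moreover, $\cO_{\Q_p}(A_2)$ is not Morita equivalent to its completed tensor square.
\end{corollaryintro}

The second assertion is the failure of the $p$-adic analogue of Elliott's theorem $\cO_2\otimes\cO_2\cong\cO_2$. We deduce it from the algebraic result of Ara and Corti\~nas \cite{AC}. The isometric $L^p$-operator algebra analogue also fails for $p\neq2$, by Choi, Gardella and Thiel \cite{CGT}.

We should say plainly where this paper falls short. The principal problem left after \cite{BD} is whether the sign of $\det(I-A)$ is a Morita invariant of $L_k(A)$, and we do not decide it. Theorem~\ref{thm:main} shows that the non-archimedean version is the same problem. We also do not treat reducible matrices, except at the level of unit balls in Corollary~\ref{cor:integral}.

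The proof adapts three classical ideas. Continuity of homomorphisms comes from the gliding hump argument of Bade and Curtis \cite{BC}. Once an isomorphism is bounded, the two unit balls $\cA$ and $\cB$ are commensurable subrings of one algebra. Their reductions are simple, so they behave like maximal orders \cite{Reiner}, and the product $\cA\cB$ is an invertible bimodule which can be reduced modulo $\pi$. In the other direction, isomorphisms lift from $k$ to $V$ because the Cuntz--Krieger relations only say that certain rows are invertible. This is the quasi-freeness of Leavitt path algebras, which is also used in \cite{CMM}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and proves automatic continuity. Section~\ref{sec:descent} passes from $K$ to $k$. Section~\ref{sec:lifting} passes from $k$ to $K$ and proves Theorem~\ref{thm:main}. The corollaries are derived in Section~\ref{sec:consequences}.

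\section{Preliminaries}\label{sec:prelim}

The graph $G_A$ has $A_{uv}$ edges from $u$ to $v$. We call $A$ \emph{essential} if it has no zero rows and no zero columns. For essential $A$ and a commutative ring $R$, the algebra $L_R(A)$ is generated by orthogonal idempotents $v$ with sum $1$, edges $e=s(e)\,e\,r(e)$ and ghost edges $e^*=r(e)\,e^*s(e)$, subject to
\begin{equation}\label{eq:CK}
 e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*.
\end{equation}
Edges have degree $1$ and ghost edges have degree $-1$. The algebra is strongly graded, meaning that $1\in L_R(A)_nL_R(A)_{-n}$ for all $n$.

We use the following known facts for a field $F$ and essential matrices $A$ and $B$.
\begin{itemize}
\item[(F1)] $L_F(A)$ is hereditary \cite[Theorem~3.5]{AMP}, and $L_F(A)_0$ is an increasing union of finite products of matrix algebras over $F$.
\item[(F2)] If $A$ is nontrivial irreducible, then $L_F(A)$ is central and purely infinite simple \cite{AAMS}. Over a purely infinite simple ring, nonzero idempotent matrices with the same $K_0$-class are equivalent \cite{AGP}.
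\item[(F3)] $A$ and $B$ are strong shift equivalent if and only if there is a graded $F$-algebra isomorphism $L_F(A)\cong eM_d(L_F(B))e$ for some $d$ and some idempotent $e$ which is full in $M_d(L_F(B)_0)$. This is \cite[Theorem~4.6]{BD}, with the $F$-linear form supplied by \cite[Lemma~4.3 and Proposition~4.5]{BD}.
\end{itemize}

Choose one edge leaving each vertex. By \eqref{eq:CK}, the algebra $L_V(A)$ is spanned by the monomials $\alpha\beta^*$ with $r(\alpha)=r(\beta)$ in which $\alpha$ and $\beta$ do not both end in the same chosen edge. These monomials form a basis over every field \cite[Section~1.5]{AAMS}, in particular over $K$, and hence they form a basis over $V$. Thus $\cO_K(A)$ consists of the sums $\sum_bc_bb$ over this basis with $c_b\in K$ tending to $0$. Its norm is $\max_b|c_b|$, its unit ball is $\Lh(A)$, and $\Lh(A)/\pi\Lh(A)=L_k(A)$.

Let $\cO_K(A)_n$ be the closed span of the monomials of degree $n$, and put $\Lh(A)_n=\Lh(A)\cap\cO_K(A)_n$. An isomorphism is \emph{graded} if it matches these components. Since $V^\times$ is infinite, $\cO_K(A)_n$ is exactly the subspace on which each $\lambda\in V^\times$ acts by $\lambda^n$. So a bounded isomorphism is graded if and only if it is gauge-equivariant.

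We call $\cO_K(A)$ and $\cO_K(B)$ \emph{Morita equivalent} if $\cO_K(A)\cong eM_d(\cO_K(B))e$ for a full idempotent $e$. We call them \emph{graded Morita equivalent} if in addition $e$ has degree zero and is full in $M_d(\cO_K(B)_0)$, and the isomorphism is graded.

To treat the graded and ungraded cases together, let $\Gamma$ be either $0$ or $\Z$. An \emph{order} is a nonzero unital, $\pi$-torsion-free, strongly $\Gamma$-graded $V$-algebra $\cA=\bigoplus_{\gamma\in\Gamma}\cA_\gamma$ in which each $\cA_\gamma$ is $\pi$-adically complete. We write
\[
 \cA_K=\cA[1/\pi],\qquad \overline\cA=\cA/\pi\cA .
\]
A subset of $\cA_K$ is \emph{bounded} if it lies in $\pi^{-c}\cA$ for some $c$. The order attached to $A$ is
\[
 \cA(A)=\Lh(A)\quad\text{if }\Gamma=0,\qquad\qquad
 \cA(A)=\bigoplus_{n\in\Z}\Lh(A)_n\quad\text{if }\Gamma=\Z .
\]
In both cases its reduction is $L_k(A)$ and its $\pi$-adic completion is $\Lh(A)$. When $\Gamma=0$, every element has degree zero.

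Since $\cA_0$ is complete, every element of $1+\pi\cA_0$ is invertible, and the same holds in corners of matrix algebras over $\cA_0$. We use the standard consequences freely. Finite orthogonal families of idempotents lift from $M_d(\overline\cA_0)$ to $M_d(\cA_0)$. An idempotent is full if its reduction is full, and two idempotents are equivalent if their reductions are equivalent.

\begin{lem}\label{lem:continuity}
Let $A$ be nontrivial irreducible. Every $K$-algebra homomorphism $\varphi$ from $\cO_K(A)$ to a normed $K$-algebra is bounded.
\end{lem}

\begin{proof}
Write $\cO=\cO_K(A)$. There are closed paths $\alpha$ and $\beta$ at a common vertex whose first edges differ. Then $\alpha^*\beta=\beta^*\alpha=0$, so the elements $p_n=\alpha^n\beta\beta^*(\alpha^*)^n$, $n\geq1$, are nonzero orthogonal idempotents.

Suppose that $\varphi$ is unbounded on every corner $p_n\cO p_n$. Choose $x_n\in p_n\cO p_n$ with
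\[
 \|x_n\|\leq 1/n,\qquad \|\varphi(x_n)\|>n\,\|\varphi(p_n)\|^2 .
\]
The series $x=\sum_nx_n$ converges, and $p_nxp_n=x_n$. Hence $\|\varphi(x_n)\|\leq\|\varphi(p_n)\|^2\|\varphi(x)\|$, which is impossible for $n\geq\|\varphi(x)\|$.

So $\varphi$ is bounded on $p\cO p$ for some $p=p_n$. By simplicity of $L_K(A)$ there is a finite relation $1=\sum_ia_ipb_i$. The formula
\[
 \varphi(x)=\sum_{i,j}\varphi(a_i)\,\varphi(pb_ixa_jp)\,\varphi(b_j)
\]
shows that $\varphi$ is bounded on $\cO$.
\end{proof}

The open mapping theorem holds over $K$ \cite[Section~2.8]{BGR}. Therefore an isomorphism from $\cO_K(A)$ onto a Banach algebra is bounded in both directions.

\section{Descent to the residue field}\label{sec:descent}

Products of subsets of a ring denote the additive groups generated by the products of their elements.

\begin{lem}\label{lem:ideals}
Let $\cA$ be an order with simple reduction. Every nonzero bounded graded $\cA$-subbimodule $I$ of $\cA_K$ equals $\pi^a\cA$ for some $a\in\Z$.
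\end{lem}

\begin{proof}
Since $I$ is bounded and $\bigcap_n\pi^n\cA=0$, we may multiply $I$ by a power of $\pi$ so that $I\subseteq\cA$ and $I\not\subseteq\pi\cA$. The image of $I$ in $\overline\cA$ is then a nonzero ideal, so it contains $1$. Taking the degree-zero component of a preimage, we find an element of $I\cap(1+\pi\cA_0)$. This element is invertible, and hence $I=\cA$.
\end{proof}

The next proposition is the main step. It does not use graphs.

\begin{prp}\label{prp:descent}
Let $\cA$ and $\cB$ be orders with simple reductions, and let $e\in(\cB_K)_0$ be an idempotent. Suppose that $\cA_K=e\cB_Ke$ as graded $K$-algebras, and that a subset of this algebra is bounded in $\cA_K$ if and only if it is bounded in $\cB_K$. Then there are a row $m$ and a column $n$ over $(\cB_K)_0$, of the same length $r$, such that
\begin{enumerate}
\item $mn=e$, and $f=nm$ is a full idempotent of $M_r(\cB_0)$;
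\item $x\mapsto nxm$ is a graded isomorphism $\cA\to fM_r(\cB)f$.
\end{enumerate}
In particular, $\overline\cA\cong\bar fM_r(\overline\cB)\bar f$ as graded $k$-algebras, and $\bar f$ is full in $M_r(\overline\cB_0)$.
\end{prp}

\begin{proof}
Put $\cM=\cA\cB\subseteq e\cB_K$ and $\cN=\cB\cA\subseteq\cB_Ke$. These are graded bimodules. They contain $e\neq0$, and they are bounded because $\cA$ is bounded in $\cB_K$.

The product $\cM\cN=\cA\cB\cA$ lies in $e\cB_Ke=\cA_K$ and is bounded there. The product $\cN\cM=\cB\cA\cB$ is bounded in $\cB_K$. Both contain $e$. Lemma~\ref{lem:ideals} gives integers $a$ and $b$ with
\[
 \cM\cN=\pi^a\cA,\qquad \cN\cM=\pi^b\cB .
\]
Computing $\cM\cN\cM$ in two ways yields $\pi^a\cM=\pi^b\cM$. As $\cM$ is nonzero and bounded, this forces $a=b$. After replacing $\cN$ by $\pi^{-a}\cN$ we have
\begin{equation}\label{eq:context}
 \cM\cN=\cA,\qquad \cN\cM=\cB .
\end{equation}

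These equalities already hold in degree zero. Indeed, $1\in\cB_{-\gamma}\cB_\gamma$ and $e\in\cA_{-\gamma}\cA_\gamma$ for every $\gamma$, so
\[
 \cM_\gamma\cN_{-\gamma}\subseteq\cM_\gamma\cB_{-\gamma}\cB_\gamma\cN_{-\gamma}\subseteq\cM_0\cN_0,
 \qquad
 \cN_\gamma\cM_{-\gamma}\subseteq\cN_\gamma\cA_{-\gamma}\cA_\gamma\cM_{-\gamma}\subseteq\cN_0\cM_0 .
\]
Hence we may write
\[
 e=\sum_{i=1}^rm_in_i,\qquad 1=\sum_ln'_lm'_l,
\]
with $m_i,m'_l\in\cM_0$ and $n_i,n'_l\in\cN_0$. Let $m$ be the row $(m_i)$ and $n$ the column $(n_i)$. Then $f=nm$ has entries in $\cB_0$, and $f^2=nem=f$. It is full in $M_r(\cB_0)$ because
\[
 1=\sum_ln'_l\,e\,m'_l=\sum_{l,i,j}(n'_lm_i)\,f_{ij}\,(n_jm'_l).
\]
Finally, \eqref{eq:context} shows that $x\mapsto nxm$ maps $\cA$ into $fM_r(\cB)f$, and that $y\mapsto myn$ maps $fM_r(\cB)f$ into $\cA$. The relations $mn=e$ and $nm=f$ make these mutually inverse graded homomorphisms.
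\end{proof}

To pass from Morita equivalence to isomorphism we must identify the class of $\bar f$. The following is the Brauer--Nesbitt lattice argument (compare \cite[Section~15.2]{Serre}), arranged so that no noetherian hypothesis is needed.

\begin{lem}\label{lem:lattices}
Let $\cC$ be an order with $\Gamma=0$ whose reduction is right semihereditary. If idempotent matrices $f$ and $f'$ over $\cC$ are equivalent over $\cC_K$, then $[\bar f]=[\bar f']$ in $K_0(\overline\cC)$.
\end{lem}

\begin{proof}
A right semihereditary ring is right coherent, and each finitely presented right module has a resolution of length at most one by finitely generated projective modules. Such a module therefore has a class in $K_0(\overline\cC)$, and this class is additive on short exact sequences.

Let $P$ and $P'$ be the projective right $\cC$-modules defined by $f$ and $f'$. Identify $P[1/\pi]$ with $P'[1/\pi]$. Both modules are finitely generated, so after rescaling we have $\pi^cP\subseteq P'\subseteq P$ for some $c\geq0$. Put $P_i=P'+\pi^iP$. These modules are finitely generated, and
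\[
 P_0=P,\qquad P_c=P',\qquad \pi P_i\subseteq P_{i+1}\subseteq P_i .
\]
Set $Q=P_{i+1}/\pi P_i$ and $T=P_i/P_{i+1}$. Multiplication by $\pi$ identifies $T$ with $\pi P_i/\pi P_{i+1}$. This gives exact sequences
\[
 0\to Q\to P_i/\pi P_i\to T\to0,\qquad 0\to T\to P_{i+1}/\pi P_{i+1}\to Q\to0 .
\]
Suppose that $P_i/\pi P_i$ is finitely presented. Since $Q$ is finitely generated, coherence and the first sequence show that $Q$ and $T$ are finitely presented. The second sequence then shows that $P_{i+1}/\pi P_{i+1}$ is finitely presented, with class $[T]+[Q]=[P_i/\pi P_i]$. The result follows by induction on $i$.
\end{proof}

\begin{thm}\label{thm:similarity}
Let $A$ and $B$ be nontrivial irreducible, and let $\varphi:\cO_K(A)\to\cO_K(B)$ be an isomorphism. There is an invertible $g\in\cO_K(B)$ such that
\[
 g\,\varphi(\Lh(A))\,g^{-1}=\Lh(B).
\]
If $\varphi$ is graded, then $g$ can be chosen of degree zero.
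\end{thm}

\begin{proof}
Take $\Gamma=0$ for the first assertion and $\Gamma=\Z$ for the second. Put $\cA=\varphi(\cA(A))$ and $\cB=\cA(B)$. By Lemma~\ref{lem:continuity}, the open mapping theorem and (F2), Proposition~\ref{prp:descent} applies with $e=1$. We obtain $m$, $n$ and $f$ with $mn=1$, $nm=f$ and $n\cA m=fM_r(\cB)f$. In particular $f$ is equivalent to $1$ over $(\cB_K)_0$.

The reduction of $\cB_0$ is $L_k(B)$ if $\Gamma=0$, and $L_k(B)_0$ if $\Gamma=\Z$. By (F1), the first ring is hereditary and the second is von Neumann regular, so both are right semihereditary. Lemma~\ref{lem:lattices} gives $[\bar f]=[1]$ in $K_0(\overline\cB_0)$.

It follows that $\bar f$ is equivalent to $1$ over $\overline\cB_0$. For $\Gamma=0$ this is (F2), since $\bar f$ is full and hence nonzero. For $\Gamma=\Z$ it is cancellation of projective modules over a union of finite-dimensional semisimple algebras.

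Lifting the equivalence, we find a column $u$ and a row $v$ over $\cB_0$ with $uv=f$ and $vu=1$. Put $g=vn$. Then $g$ has degree zero, its inverse is $mu$, and
\[
 g\cA g^{-1}=v\,fM_r(\cB)f\,u=\cB .
\]
When $\Gamma=\Z$, taking closures gives the stated equality.
\end{proof}

\section{Lifting and the classification theorem}\label{sec:lifting}

\begin{prp}\label{prp:lifting}
Let $A$ be essential and let $\cC$ be an order. Every unital $\Gamma$-graded $k$-algebra homomorphism $\bar\psi:L_k(A)\to\overline\cC$ lifts to a $\Gamma$-graded $V$-algebra homomorphism $\psi:\cA(A)\to\cC$. If $\bar\psi$ is bijective, then so is $\psi$.
\end{prp}

\begin{proof}
Lift the elements $\bar\psi(v)$ to orthogonal idempotents $p_v\in\cC_0$ with sum $1$. Lift $\bar\psi(e)$ and $\bar\psi(e^*)$ to homogeneous elements
\[
 x_e\in p_{s(e)}\cC p_{r(e)},\qquad y'_e\in p_{r(e)}\cC p_{s(e)}
\]
of the corresponding degrees.

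Fix a vertex $v$. Let $X$ be the row $(x_e)$, let $Y'$ be the column $(y'_e)$, and let $q$ be the diagonal matrix $(p_{r(e)})$, where $e$ runs over the edges leaving $v$. By \eqref{eq:CK},
\[
 XY'\equiv p_v,\qquad Y'X\equiv q\pmod\pi .
\]
Both products have degree zero, so they are invertible in the corners defined by $p_v$ and $q$. Thus $X$ has the right inverse $Y=Y'(XY')^{-1}$ and the left inverse $(Y'X)^{-1}Y'$, and the two coincide. This gives $XY=p_v$, $YX=q$ and $Y\equiv Y'\pmod\pi$.

Let $y_e$ be the entries of the columns $Y$ obtained in this way for all vertices. If $s(e)\neq s(f)$, then $y_ex_f=0$ by orthogonality of the $p_v$. So the elements $p_v$, $x_e$, $y_e$ satisfy \eqref{eq:CK}. They define a graded homomorphism $L_V(A)\to\cC$, which extends to $\cA(A)$ by completeness in each degree.

Suppose that $\bar\psi$ is bijective. Successive approximation shows that $\psi$ is surjective in each degree. If $\psi(x)=0$, then $x=\pi x'$ for some $x'$, and $\psi(x')=0$ because $\cC$ is torsion-free. Repeating this, we get $x\in\bigcap_n\pi^n\cA(A)=0$.
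\end{proof}

Proposition~\ref{prp:lifting} classifies the unit balls without any irreducibility hypothesis.

\begin{cor}\label{cor:integral}
Let $A$ and $B$ be essential.
\begin{enumerate}
\item $\cA(A)\cong\cA(B)$ as $\Gamma$-graded $V$-algebras if and only if $L_k(A)\cong L_k(B)$ as $\Gamma$-graded $k$-algebras.
\item There is a $\Gamma$-graded isomorphism $\cA(A)\cong eM_d(\cA(B))e$ with $e$ full in degree zero if and only if there is a $\Gamma$-graded isomorphism $L_k(A)\cong\bar eM_d(L_k(B))\bar e$ with $\bar e$ full in degree zero.
\end{enumerate}
\end{cor}

\begin{proof}
In both parts, one implication is reduction modulo $\pi$. The converse in (1) is Proposition~\ref{prp:lifting} with $\cC=\cA(B)$.

For the converse in (2), lift $\bar e$ to an idempotent $e$ of degree zero. It is full in degree zero, so the corner $\cC=eM_d(\cA(B))e$ is strongly graded. Hence $\cC$ is an order with reduction $\bar eM_d(L_k(B))\bar e$, and Proposition~\ref{prp:lifting} applies.
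\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (1) and (3), taking $\Gamma=0$ and $\Gamma=\Z$ respectively. Suppose that
\[
 \varphi:\cO_K(A)\longrightarrow eM_d(\cO_K(B))e
\]
is a $\Gamma$-graded isomorphism, where $e$ has degree zero. The target is a closed subalgebra of $M_d(\cO_K(B))$. By Lemma~\ref{lem:continuity} and the open mapping theorem, $\varphi$ and its inverse are bounded. The orders $\cA=\varphi(\cA(A))$ and $\cB=M_d(\cA(B))$ have simple reductions by (F2). Proposition~\ref{prp:descent} therefore gives a $\Gamma$-graded $k$-algebra isomorphism
\begin{equation}\label{eq:reduced}
 L_k(A)\cong\bar fM_{rd}(L_k(B))\bar f
\end{equation}
with $\bar f$ full in degree zero. For $\Gamma=0$ this says that $L_k(A)$ and $L_k(B)$ are Morita equivalent. For $\Gamma=\Z$ it says, by (F3), that $A$ and $B$ are strong shift equivalent.

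Conversely, each of these two conclusions provides an isomorphism of the form \eqref{eq:reduced}, where for $\Gamma=\Z$ we use (F3) again. By Corollary~\ref{cor:integral} we obtain an isomorphism of $\cA(A)$ onto a corner of a matrix algebra over $\cA(B)$ which is full in degree zero. Completing and inverting $\pi$ gives the required equivalence between $\cO_K(A)$ and $\cO_K(B)$.

For (2), let $\varphi:\cO_K(A)\to\cO_K(B)$ be an isomorphism, and take $g$ as in Theorem~\ref{thm:similarity}. The map $x\mapsto g\varphi(x)g^{-1}$ carries $\Lh(A)$ onto $\Lh(B)$, so it is isometric. It is graded when $\varphi$ is graded. Its reduction is an isomorphism $L_k(A)\cong L_k(B)$ of the same kind. The converse follows from Corollary~\ref{cor:integral}(1).
\end{proof}

\section{Consequences for the classification problems}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:KR}]
Kim and Roush \cite{KR} constructed primitive matrices $A$ and $B$ which are shift equivalent but not strong shift equivalent. Neither is a permutation matrix. Their $C^*$-algebras are gauge-equivariantly stably isomorphic by \cite{BK}. Theorem~\ref{thm:main}(3) shows that their completions over $\Q_p$ are not graded Morita equivalent.
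\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KP}]
The matrices $A_2$ and $A_{2-}$ are nontrivial irreducible, so the first assertion is Theorem~\ref{thm:main}(2).

For the second, let $\mathcal T$ be the $p$-adic completion of $L_{\Z_p}(A_2)\otimes_{\Z_p}L_{\Z_p}(A_2)$. The completed tensor square of $\cO_{\Q_p}(A_2)$ is $\mathcal T[1/p]$. The algebra $\mathcal T$ is an order with $\Gamma=0$. Its reduction $L_{\F_p}(A_2)\otimes L_{\F_p}(A_2)$ is simple, because both factors are central simple.

Suppose that $\cO_{\Q_p}(A_2)\cong eM_d(\mathcal T[1/p])e$. By Lemma~\ref{lem:continuity} and the open mapping theorem, this isomorphism is bounded in both directions. Proposition~\ref{prp:descent} then shows that $L_{\F_p}(A_2)$ is Morita equivalent to its tensor square over $\F_p$. Ara and Corti\~nas \cite{AC} proved that these two algebras are not Morita equivalent over any field, a contradiction.
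\end{proof}

The same arguments compare automorphisms as well as isomorphism classes. We write $\Out$ for the group of linear automorphisms modulo inner ones.

\begin{cor}
If $A$ is nontrivial irreducible, then reduction of isometric representatives defines a surjective homomorphism
\[
 \Out(\cO_K(A))\longrightarrow\Out(L_k(A)).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:similarity}, every class has a representative which preserves $\Lh(A)$. Two such representatives differ by conjugation with an element $g$ satisfying $g\Lh(A)=\Lh(A)g$. This set is a nonzero bounded subbimodule, so it equals $\pi^a\Lh(A)$ for some $a$ by Lemma~\ref{lem:ideals}. Hence $\pi^{-a}g$ is a unit of $\Lh(A)$, and the two reductions differ by an inner automorphism. The map is therefore a well-defined homomorphism. It is surjective by Proposition~\ref{prp:lifting}.
\end{proof}

\end{document}
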